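\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{main}}
\newtheorem*{thmB}{Theorem~\ref{fixed}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\core}{core}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Pants distance and hyperbolic volume in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brock proved that the volume of a hyperbolic mapping torus is comparable to the translation distance of its monodromy in the pants graph, with constants depending on the genus of the fibre. Agol made the upper bound on volume independent of the genus. We show that the lower bound cannot be made independent of the genus: in every large genus $g$ there is a pseudo-Anosov map with volume $O(g)$ and stable translation length at least a constant times $g\log g$. The same conclusion follows for Brock's theorem on convex cores. We next show that translation distance is unbounded among the fibrations of a single hyperbolic 3-manifold, provided its triple cup product is non-zero.
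\end{abstract}
\maketitle

\section{Introduction}

The pants graph of a surface was related to hyperbolic volume by Brock, first for convex cores of quasi-Fuchsian manifolds \cite{Br1} and then for mapping tori \cite{Br2}. Let $\varphi$ be a pseudo-Anosov map of the closed surface $S_g$, with mapping torus $M_\varphi$. Write $d$ for distance in the pants graph, and set
\[
\|\varphi\|=\min_P d(P,\varphi P),\qquad \tau(\varphi)=\lim_{k\to\infty}\frac{d(P,\varphi^kP)}{k}\le\|\varphi\|.
\]
These are the \emph{translation distance} and the \emph{stable translation length} of $\varphi$. Brock showed that $\|\varphi\|$ and $\vol(M_\varphi)$ agree up to a factor depending only on $g$. In one direction the dependence on $g$ is unnecessary: Agol \cite{Ag} proved that $\vol(M_\varphi)\le 2v_8\|\varphi\|$, where $v_8$ is the volume of the regular ideal octahedron. Applied to powers of $\varphi$, this gives the same bound with $\tau$.

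In the other direction, Aougab--Taylor--Webb \cite{ATW} obtained effective constants, which grow with the genus. The analogous lower bound for end-periodic maps, due to Field--Kent--Leininger--Loving \cite{FKLL}, also has a constant depending on topological data. This leaves the question of whether volume is bounded below by a universal multiple of pants distance. To our knowledge, no previous example showed that the constant must grow at all.

In this paper we answer the question in the negative.

\begin{theorem}\label{main}
There is a constant $C$ such that, for every sufficiently large $g$, some pseudo-Anosov map $\varphi$ of $S_g$ satisfies
\[
\vol(M_\varphi)\le Cg\qquad\text{and}\qquad \tau(\varphi)\ge \tfrac{1}{50}\,g\log g.
\]
\end{theorem}

Because the theorem concerns the stable length, the discrepancy cannot be absorbed into an additive error. For $X,Y$ in Teichm\"uller space, let $Q(X,Y)$ be the corresponding quasi-Fuchsian manifold, and let $P_X,P_Y$ be pants decompositions of length at most the Bers constant.

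\begin{cor}\label{constants}
There is $c>0$ such that, for all large $g$, each of the following statements forces $K\ge c\log g$.
\begin{enumerate}
\item Every pseudo-Anosov map of $S_g$ satisfies $\tau(\varphi)\le K\vol(M_\varphi)$.
\item For some $K'$, all $X,Y$ satisfy $d(P_X,P_Y)\le K\vol(\core Q(X,Y))+K'$.
\end{enumerate}
\end{cor}

For the translation distance $\|\varphi\|$ we prove more: no function of the volume alone bounds it. Recall that a primitive integral class $\xi$ in the open cone on a fibred face of the Thurston norm ball determines a fibration \cite{ThNorm}. We denote the genus of its fibre by $g_\xi$ and its monodromy by $\varphi_\xi$.

\begin{theorem}\label{fixed}
Let $M$ be a closed oriented hyperbolic 3-manifold with first Betti number $b$, and suppose the triple cup product on $H^1(M;\Q)$ is non-zero. Let $\mathcal C$ be the open cone on a fibred face. Among the primitive integral classes $\xi\in\mathcal C$ of Thurston norm at most $R$, the proportion satisfying
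\[
\|\varphi_\xi\|\ge\frac{\log g_\xi}{4b^2}
\]
tends to $1$ as $R\to\infty$.
\end{theorem}

The maps in Theorem \ref{main} are products of high powers of two multitwists. Raising the powers does not affect our bound on the volume, but it forces any efficient path in the pants graph to visit every twisting curve. We then count. There are more possible intersection patterns of the twisting curves than short paths can produce.

The count combines two existing ideas. Guth--Parlier--Young \cite{GPY} played the number of surfaces against the much smaller number of types of pants decomposition, in order to show that random surfaces have long pants decompositions. Sleator--Tarjan--Thurston \cite{STT} showed that a sequence of local moves can be recorded with a bounded amount of information per move; see \cite{RT} for an application to the diameter of moduli space. Theorem \ref{fixed} has an independent proof, based on Agol's decomposition of a mapping torus along pairs of pants \cite{Ag}.

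We do not determine the exact growth of the best constant, and we make no claim about the Weil--Petersson versions of Brock's inequalities.

\subsection*{Conventions}
Throughout, $S=S_g$ is closed and oriented of genus $g\ge2$. A \emph{curve} is an isotopy class of essential simple closed curves, and a \emph{multicurve} is a set of disjoint curves. A multicurve \emph{crosses} $\gamma$ if it has positive geometric intersection number with $\gamma$. Thus a pants decomposition either contains $\gamma$ or crosses it. We write $T_X$ for the product of the Dehn twists about the curves of a multicurve $X$. Logarithms are natural.

\subsection*{Organisation of the paper}
In Section \ref{paths} we count paths in the pants graph. In Section \ref{twists} we study products of multitwists and find curves that a short path must visit. In Section \ref{systems} we construct a large family of curve systems, and prove Theorem \ref{main} and Corollary \ref{constants}. In Section \ref{cone} we prove Theorem \ref{fixed}.

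\section{Paths in the pants graph}\label{paths}

In this section we recall the pants graph, and then bound the number of mod 2 intersection patterns that can occur along a path of given length.

\subsection{Elementary moves}
In this subsection we fix terminology and reduce the infinitely many choices in a move to at most four.

\begin{defn}
Let $\alpha$ be a curve of a pants decomposition $P$, and let $Y$ be the component containing $\alpha$ of the complement of $P-\{\alpha\}$. Then $Y$ is a one-holed torus or a four-holed sphere. An \emph{elementary move} with \emph{support} $Y$ replaces $\alpha$ by a curve $\alpha'\subset Y$ meeting it once in the first case and twice in the second. The move \emph{consumes} the pairs of pants adjacent to $\alpha$ and \emph{creates} those adjacent to $\alpha'$. The \emph{pants graph} has a vertex for each pants decomposition and an edge for each elementary move. It is connected \cite{HT}.
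\end{defn}

Given $(Y,\alpha)$, the possible curves $\alpha'$ are naturally indexed by $\Z$. The twist $T_\alpha$ shifts the index by $1$ in a one-holed torus and by $2$ in a four-holed sphere. Hence $T_\alpha^2$ has at most four orbits on them. For each $(Y,\alpha)$ we choose, once and for all, a numbered list of orbit representatives. We call a path \emph{reduced} if every one of its moves uses a curve from the relevant list.

\begin{lem}\label{reduce}
For any path $P_0,\dots,P_N$ there is a reduced path $P_0,P_1',\dots,P_N'$ whose curves represent the same classes in $H_1(S;\Z/2)$.
\end{lem}
\begin{proof}
Treat the moves in order. If the move from $P_{t-1}$ to $P_t$ replaces $\alpha$, apply to $P_t,\dots,P_N$ the power of $T_\alpha^2$ which puts the new curve on the list. This map fixes $P_{t-1}$, so the result is again a path. It acts trivially on $H_1(S;\Z/2)$.
\end{proof}

\subsection{Counting paths}
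In this subsection we prove the counting estimate. Naming the curve replaced at each step would allow about $g^N$ possibilities, which is too many. Following the idea of \cite{STT}, we first reorder the moves.

\begin{lem}\label{types}
Up to homeomorphism, $S_g$ has at most $(32g)^g$ pants decompositions.
\end{lem}
\begin{proof}
A pants decomposition is determined by its dual graph, which is connected and trivalent with $2g-2$ vertices. Cutting the $g$ edges outside a spanning tree leaves a trivalent tree with $2g$ leaves. The number of such trees is at most the Catalan number $C_{2g-2}\le16^g$. The leaves can be paired in $(2g-1)!!\le(2g)^g$ ways.
\end{proof}

\begin{prop}\label{count}
Consider all $r$-tuples of curves in $S_g$ that occur together in some path of length at most $N$. These tuples have at most
\[
(32g)^g\;5^{\,3g+5N}\,(3g+N)^r
\]
distinct mod 2 intersection matrices.
\end{prop}
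\begin{proof}
By Lemmas \ref{reduce} and \ref{types}, it suffices to consider reduced paths starting at one of $(32g)^g$ chosen decompositions. A path contains fewer than $3g+N$ curves. We must therefore show that reduced paths from a fixed $P_0$ give at most $5^{3g+5N}$ distinct sets of curves.

\emph{Step 1: sorting the moves.} Give the pairs of pants of $P_0$ depth $0$. Inductively, the depth of a move is one more than the largest depth of a pair of pants it consumes, and the pairs of pants it creates receive the depth of the move.

Suppose a move is immediately followed by a move of smaller depth. The second consumes nothing created by the first, so their supports have disjoint interiors and they may be performed in the opposite order. Each move keeps its support, its old and new curves, and its depth. Repeating this, we may assume that depths are non-decreasing along the path. The path is still reduced and has the same set of curves.

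Let $Q_s$ be the decomposition reached after all moves of depth at most $s$, so that $Q_0=P_0$. Then $Q_s$ is obtained from $Q_{s-1}$ by moves with disjoint supports, and every curve of the path lies in some $Q_s$.

\emph{Step 2: recording the moves.} Call every curve of $P_0$ a \emph{candidate} at depth $1$. For $s\ge2$, the candidates at depth $s$ are the boundary curves of the pairs of pants created at depth $s-1$. Every move of depth $s$ replaces a candidate. Each move contributes at most five candidates to the next depth: its new curve and the boundary curves of its support.

Fix a total order on the set of all curves. For $s=1,2,\dots$, run through the candidates at depth $s$ in order. Write $0$ if the candidate is not replaced at depth $s$, and otherwise write the number of its replacement in the chosen list. This gives a word in $\{0,1,2,3,4\}$ of length at most $3g-3+5N$, which we pad with zeros to length $3g+5N$. From $P_0$ and the word we recover $Q_1$ and the candidates at depth $2$, then $Q_2$, and so on. The word therefore determines the set of curves.
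\end{proof}

\section{Products of multitwists}\label{twists}

In this section we introduce the maps used in Theorem \ref{main}. We bound their volumes independently of the twisting exponent. We then show that, for a large exponent, a small stable translation length yields one short path containing all the twisting curves up to mod 2 homology.

\subsection{Admissible pairs and their volumes}

\begin{defn}
A pair $(A,B)$ of transverse multicurves in $S$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item Each curve of $A$ meets each curve of $B$ at most once.
\item Every component of $S-(A\cup B)$ is a disk.
\item The bipartite graph $G$ with vertex set $A\cup B$, and an edge for each intersection point, has diameter at most $4$.
\end{enumerate}
For $p\ge1$ we set $\varphi_p=T_A^pT_B^{-p}$.
\end{defn}

By Thurston's construction \cite{ThSurf}, conditions (1) and (2) imply that $\varphi_p$ is pseudo-Anosov. Its mapping torus is therefore hyperbolic \cite{Otal}.

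\begin{prop}\label{volume}
There is a universal constant $C_0$ such that $\vol(M_{\varphi_p})\le C_0|A\cap B|$ for all admissible pairs and all $p$.
\end{prop}
\begin{proof}
Let $E=|A\cap B|$. The graph $A\cup B$ has $2E$ edges, so coning its complementary disks divides $S$ into $4E$ triangles. Let $L\subset S\times S^1$ consist of a copy of $A$ in one level and a copy of $B$ in another. Subdividing prisms, we obtain a triangulation of $S\times S^1$ with $O(E)$ tetrahedra which contains $L$ in its 1-skeleton. Two barycentric subdivisions give a triangulation of the exterior of $L$ with $O(E)$ tetrahedra. The simplicial volume of the exterior is thus $O(E)$.

The manifold $M_{\varphi_p}$ is a Dehn filling of this exterior. Simplicial volume does not increase under Dehn filling, and for closed hyperbolic 3-manifolds it is a fixed multiple of the volume \cite[Chapter 6]{ThNotes}.
\end{proof}

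\subsection{Annular projections}
In this subsection we recall the facts about annular projections that we need. Let $\gamma$ be a curve. A multicurve crossing $\gamma$ lifts to the annular cover associated with $\gamma$, and the lifts crossing the annulus form a subset of its arc graph \cite[Section 2.4]{MM}. For multicurves $x,y$ crossing $\gamma$, let $d_\gamma(x,y)$ be the diameter of the union of their two subsets. This satisfies the triangle inequality.

\begin{lem}\label{facts}
There is a constant $D=D(S)$ with the following properties.
\begin{enumerate}
\item If a multicurve $x$ crosses $\gamma$, then $d_\gamma(x,x)\le D$. If adjacent pants decompositions $P,P'$ both cross $\gamma$, then $d_\gamma(P,P')\le D$.
\item If $\gamma$ crosses $\gamma'$ and a curve $x$ crosses both, then $\min\{d_\gamma(x,\gamma'),d_{\gamma'}(x,\gamma)\}\le D$.
\end{enumerate}
Moreover:
\begin{enumerate}
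\item[(3)] If $X$ is a multicurve containing $\gamma$ and $x$ crosses $\gamma$, then $d_\gamma(x,T_X^px)\to\infty$ as $|p|\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) is the Lipschitz property of subsurface projection \cite[Section 2]{MM}. Item (2) is Behrstock's inequality \cite{Be}; for this form, due to Leininger, see \cite{Ma}.

For (3), lift $T_X^p$ to the annular cover so that it twists $p$ times about the core and fixes the two adjacent complementary regions of the preimage of $X$. This lift preserves each half-plane cut off by another lift of a curve of $X$. So it moves each endpoint of an arc within an interval of the boundary circle, or fixes it. Its effect on arcs thus differs from that of $p$ twists about the core by a bounded amount.
\end{proof}

The dependence of $D$ on $S$ is harmless, since $p$ will be chosen after $S$.

\subsection{Curves that a short path must visit}
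Fix an admissible pair and write $\varphi=\varphi_p$. Define multicurves $X_j$, for $j\in\Z$, by
\[
X_{-1}=B,\qquad X_0=A,\qquad X_{j+2}=\varphi(X_j).
\]
Then $X_1=T_A^pB$ and $X_{-2}=T_B^pA$. Applying powers of $\varphi$, we make two observations.
\begin{enumerate}
\item Label the curves of $X_j$ by the curves of $A$ or $B$ from which they come. Then curves of $X_j$ and $X_{j+1}$ cross exactly when their labels are adjacent in $G$.
\item We have $X_{j+1}=T_{X_j}^{\pm p}X_{j-1}$. By Lemma \ref{facts}(3), the quantity
\[
\Delta(p)=\min\{d_\gamma(X_{j-1},X_{j+1}) : j\in\Z,\ \gamma\in X_j\}
\]
tends to infinity with $p$. (Only the cases $j=-1,0$ need to be checked.)
\end{enumerate}
From now on we assume $\Delta(p)>8D$.

\begin{defn}
Let $\gamma\in X_j$, and let $P$ be a pants decomposition. We say $P$ is \emph{before} $\gamma$ if it crosses $\gamma$ and $d_\gamma(P,X_{j-1})\le4D$. We say $P$ is \emph{after} $\gamma$ if it crosses $\gamma$ and $d_\gamma(P,X_{j+1})\le4D$.
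\end{defn}

Since $\Delta(p)>8D$, no decomposition is both before and after $\gamma$.

\begin{lem}\label{order}
Let $P$ be a pants decomposition.
\begin{enumerate}
\item If $\gamma\in X_j$ crosses $\gamma'\in X_{j+1}$, then $P$ is after $\gamma$ or before $\gamma'$.
\item If $\gamma\in X_j$ and $\gamma'\in X_{j+r}$ with $r\ge4$, then $P$ is after $\gamma$ or before $\gamma'$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), suppose $P$ is not after $\gamma$. If $\gamma\in P$, then $P$ crosses $\gamma'$. As $P$ and $X_j$ share the curve $\gamma$, we get $d_{\gamma'}(P,X_j)\le2D$.

Otherwise some curve $x\in P$ crosses $\gamma$, and $d_\gamma(P,X_{j+1})>4D$. By Lemma \ref{facts}(1), $d_\gamma(x,\gamma')>2D$. In particular $\{x,\gamma'\}$ is not a multicurve, so $x$ crosses $\gamma'$. Lemma \ref{facts}(2) now gives $d_{\gamma'}(x,\gamma)\le D$, and hence $d_{\gamma'}(P,X_j)\le3D$. In both cases $P$ is before $\gamma'$.

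For (2), the graph $G$ is bipartite of diameter at most $4$, so it contains a walk of length exactly $r$ from the label of $\gamma$ to the label of $\gamma'$. This gives curves $\gamma_i\in X_{j+i}$, with $\gamma_0=\gamma$ and $\gamma_r=\gamma'$, each crossing the next. If $P$ is not after $\gamma_0$, then by (1) it is before $\gamma_1$, hence not after $\gamma_1$. Continuing, $P$ is before $\gamma_r$.
\end{proof}

\begin{prop}\label{visit}
Let $(A,B)$ be admissible and let $T>0$. For every sufficiently large even $p$, one of the following holds.
\begin{enumerate}
\item $\tau(\varphi_p)>T$.
\item There is a path of length at most $3T+2$ such that every curve of $A\cup B$ is homologous mod 2 to a curve in the path.
\end{enumerate}
\end{prop}
\begin{proof}
Take $p$ even with $\Delta(p)>8D+(3T+2)D$, and suppose $\tau(\varphi)\le T$. Extend $A$ to a pants decomposition $P_0$. For large $k$, let $P_0,\dots,P_\ell$ be a geodesic ending at $P_\ell=\varphi^kP_0$, which contains $X_{2k}$.

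\emph{Step 1: measuring progress.} For $4\le j\le2k$, let $t_j$ be the first time at which $P_t$ fails to be before some curve of $X_j$. Suppose a decomposition fails to be before a curve of $X_{j+1}$. By Lemma \ref{order}(1) it is after, and hence not before, some curve of $X_j$. Since $P_\ell$ is before no curve of $X_{2k}$, it follows that every $t_j$ exists and that $t_j\le t_{j+1}$. Since $P_0$ is after no curve of $X_0$, Lemma \ref{order}(2) gives $t_j\ge1$.

\emph{Step 2: choosing a short interval.} Let $q=\lfloor2k/5\rfloor-1$. The $q$ intervals $[t_j-1,t_{j+5}]$, for $j=5,10,\dots,5q$, have total length at most $\ell+q$. As $k\to\infty$ we have $\ell/q\to\frac52\tau(\varphi)$. So for large $k$, one of these intervals has length at most $3T+2$. Fix the corresponding $j$.

\emph{Step 3: finding the curves.} Let $\gamma$ be a curve of $X_j$ or $X_{j+1}$. At time $t_j-1$ the path is before $\gamma$, because $t_j\le t_{j+1}$. At time $t_{j+5}$ it fails to be before some curve of $X_{j+5}$, so it is after $\gamma$ by Lemma \ref{order}(2). Suppose no decomposition in the interval contains $\gamma$. Then all of them cross $\gamma$, and Lemma \ref{facts}(1) gives
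\[
\Delta(p)\le4D+(3T+2)D+4D,
\]
contrary to the choice of $p$. Thus this part of the path contains every curve of $X_j$ and $X_{j+1}$.

Finally, $p$ is even, so $\varphi$ acts trivially on $H_1(S;\Z/2)$. The curves of $X_j$ and $X_{j+1}$ therefore represent the same classes as those of $A$ and $B$.
\end{proof}

\section{Curve systems in large genus}\label{systems}

In this section we construct many admissible pairs in $S_g$ with $O(g)$ intersection points. We then compare their number with the bound in Proposition \ref{count}.

\subsection{The construction}
Let $g$ be large and set $m=\lfloor g/10\rfloor$. Let $\mathcal Z$ be the collection of all $18m$-element subsets of
\[
\{(i,j):2\le j<i\le m\}.
\]

\begin{prop}\label{pairs}
For each $Z\in\mathcal Z$ there is an admissible pair $A=\{a_1,\dots,a_n\}$, $B=\{b_1,\dots,b_n\}$ in $S_g$, with $n\ge m$, such that:
\begin{enumerate}
\item $|A\cap B|\le4g$;
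\item for $2\le j<i\le m$, the curves $a_i$ and $b_j$ meet if and only if $(i,j)\in Z$.
\end{enumerate}
\end{prop}
\begin{proof}
For $n\ge m$, let $G_n$ be the graph with vertices $a_1,\dots,a_n,b_1,\dots,b_n$ and edges
\[
a_ib_i\quad(1\le i\le n),\qquad a_ib_1\quad(2\le i\le n),\qquad a_ib_j\quad((i,j)\in Z).
\]
Every vertex is within distance $2$ of $b_1$, so $G_n$ has diameter at most $4$.

Form an oriented surface $F_m$ by taking an annulus for each vertex of $G_m$ and plumbing two annuli once for each edge. Obtain $F_{n+1}$ from $F_n$ by plumbing an annulus $a_{n+1}$ to $b_1$, and then an annulus $b_{n+1}$ to $a_{n+1}$. We denote the core of each annulus by the name of its vertex. The mod 2 matrix $(a_i\cdot b_j)$ is unitriangular, so the cores remain linearly independent after the boundary of $F_n$ is capped with disks. In particular they are essential and pairwise non-isotopic.

The genus of an oriented surface is half the rank of its mod 2 intersection form. Hence the genus $h$ of $F_m$ is at least $m$. Also $\chi(F_m)=-(20m-1)$, so $H_1(F_m)$ has rank $20m$ and $h\le10m\le g$.

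Next, $H_1(F_{n+1})$ is obtained from $H_1(F_n)$ by adjoining $a_{n+1}$ and $b_{n+1}$. The class $b_{n+1}$ meets $a_{n+1}$ once and pairs trivially with $H_1(F_n)$. The rank of the form therefore increases by exactly $2$, and the genus by $1$.

Take $n=m+g-h\le g$, and cap $F_n$ with disks to obtain $S_g$. Since $F_n$ is a regular neighbourhood of the union of the cores, the pair $(A,B)$ is admissible. It has $2n-1+18m\le4g$ intersection points.
\end{proof}

\subsection{Failure of a uniform lower bound}
We now prove the first two results of the introduction.

\begin{thmA}
There is a constant $C$ such that, for every sufficiently large $g$, some pseudo-Anosov map $\varphi$ of $S_g$ satisfies $\vol(M_\varphi)\le Cg$ and $\tau(\varphi)\ge\frac1{50}g\log g$.
\end{thmA}
\begin{proof}
Set $T=\frac1{50}g\log g$ and $N=\lfloor3T+2\rfloor$. For each $Z\in\mathcal Z$, take the pair given by Proposition \ref{pairs} and an even exponent large enough for Proposition \ref{visit}. Call the resulting pseudo-Anosov map $\varphi_Z$. By Proposition \ref{volume}, its mapping torus has volume at most $4C_0g$.

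Let $\mathcal Z'$ be the set of $Z$ with $\tau(\varphi_Z)\le T$. For $Z\in\mathcal Z'$, some path of length at most $N$ contains curves homologous mod 2 to $a_1,\dots,a_m,b_1,\dots,b_m$. The mod 2 intersection matrix of these $2m$ curves determines $Z$. By Proposition \ref{count},
\begin{align*}
\log|\mathcal Z'|&\le g\log(32g)+(3g+5N)\log5+2m\log(3g+N)\\
&=\Big(1+\frac{15\log5}{50}+\frac15+o(1)\Big)g\log g.
\end{align*}
The constant in brackets is less than $1.7$. On the other hand, the inequality $\binom uv\ge(u/v)^v$ gives
\[
\log|\mathcal Z|\ge18m\log\frac{(m-1)(m-2)}{36m}=(1.8-o(1))\,g\log g.
\]
Thus $|\mathcal Z'|/|\mathcal Z|\to0$. Any $Z\notin\mathcal Z'$ gives the required map, with $C=4C_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{constants}]
Let $\varphi$ be as in Theorem \ref{main}, and set $c=1/(50C)$. Then $\tau(\varphi)\ge c\log g\cdot\vol(M_\varphi)$, which proves (1).

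For (2), we use the theorem of Brock--Bromberg \cite{BB} and Kojima--McShane \cite{KM} that, for fixed $X$ and $\varphi$,
\[
\vol(\core Q(\varphi^{-k}X,\varphi^kX))=2k\vol(M_\varphi)+O(1)
\]
as $k\to\infty$. We may take $\varphi^{\pm k}P_X$ as the short pants decompositions of $\varphi^{\pm k}X$. Dividing the inequality in (2) by $2k$ and letting $k\to\infty$ gives $\tau(\varphi)\le K\vol(M_\varphi)$. Hence $K\ge c\log g$.
\end{proof}

\section{Fibrations of a fixed manifold}\label{cone}

In this section we prove Theorem \ref{fixed}. We first associate a subspace of $H^1(M;\Q)$ to a path from $P$ to $\varphi P$. We show that triple cup products vanish on this subspace, and that it is spanned by classes of controlled Thurston norm. Finally we count lattice points.

\subsection{The decomposition associated with a path}
The construction in this subsection is that of Agol \cite{Ag}. Let $M$ fibre with pseudo-Anosov monodromy $\varphi$, and let $P_0,\dots,P_N=\varphi P_0$ be a path. Necessarily $N\ge1$. Extend the path by setting $P_{t+N}=\varphi P_t$, and regard $M$ as the quotient of $S\times\R$ by $(y,t)\mapsto(\varphi(y),t+N)$.

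Represent the curves of $P_0$ by disjoint annuli, so that their complement consists of pairs of pants. Perform the move from $P_t$ to $P_{t+1}$ inside the union $Y_t$ of the annulus being replaced and its adjacent pairs of pants, leaving everything else fixed. After an isotopy of $\varphi$, these choices can be made equivariantly.

No curve belongs to $P_t$ for all sufficiently large $t$, or for all sufficiently negative $t$, since it would then be periodic under $\varphi$. So every annulus and every pair of pants is created by one move and removed by a later one. This divides $M$ into pieces of three kinds:
\begin{enumerate}
\item $N$ \emph{blocks} $Y_t\times[t+\frac13,t+\frac23]$;
\item $N$ \emph{solid tori}, each the product of an annulus with the interval between the block that creates it and the block that removes it;
\item at most $2N$ \emph{columns}, defined in the same way from pairs of pants.
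\end{enumerate}
Distinct pieces of the same kind are disjoint.

\begin{defn}
Let $V\subset H^1(M;\Q)$ be the subspace of classes that vanish on every curve of the path.
\end{defn}

The class of the fibration belongs to $V$, since all these curves lie in fibres.

\subsection{Cup products and the Thurston norm}
We write $x$ for the Thurston norm \cite{ThNorm}. It is a genuine norm on $H^1(M;\R)$ because $M$ is hyperbolic.

\begin{lem}\label{cup}
The cup product of any three classes in $V$ is zero.
\end{lem}
\begin{proof}
This is the usual Lusternik--Schnirelmann argument. Let $M_1,M_2,M_3$ be the unions of the pieces of the three kinds. The first homology of each piece is generated by curves of the path. (For a block over a one-holed torus, use the old and new curves of the move.) So a class $\eta_i\in V$ vanishes on $M_i$ and lifts to $H^1(M,M_i;\Q)$. The product $\eta_1\smile\eta_2\smile\eta_3$ then lifts to $H^3(M,M_1\cup M_2\cup M_3;\Q)=0$.
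\end{proof}

\begin{lem}\label{height}
The subspace $V$ is spanned by integral classes of Thurston norm at most $6^N$.
\end{lem}
\begin{proof}
Let $W$ be the complement of the interiors of the solid tori. Let $\Pi_1,\dots,\Pi_q$, with $q\le2N$, be the oriented pairs of pants in the middle levels of the columns. Cutting $W$ along them leaves pieces that retract onto the blocks. A class $\eta\in V$ vanishes on the blocks. By the Mayer--Vietoris sequence, $\eta|_W$ is therefore Poincar\'e dual to $\sum w_i[\Pi_i]$ for some $w\in\Q^q$.

On the boundary of the $j$th solid torus, the boundary curves of the $\Pi_i$ are parallel longitudes. Let $\lambda_j(w)$ be their algebraic number, counted with the weights $w_i$. Up to sign, $\lambda_j(w)$ is the value of $\eta$ on the meridian. So $w$ lies in the kernel of the integer matrix $\lambda=(\lambda_1,\dots,\lambda_N)$.

Conversely, let $w\in\Z^q$ lie in $\ker\lambda$. Take $|w_i|$ parallel copies of $\Pi_i$, oriented according to the sign of $w_i$. In each solid torus we can join their boundary curves in oppositely oriented pairs by disjoint annuli. The result is a closed oriented surface with no sphere components and Euler characteristic $-\sum|w_i|$. Its dual class $\eta(w)$ satisfies
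\[
x(\eta(w))\le\sum|w_i|.
\]
This class lies in $V$, since every curve of the path has a level representative in $\partial W$ missing the surface. The restriction $H^1(M;\Q)\to H^1(W;\Q)$ is injective. Hence $w\mapsto\eta(w)$ extends to a linear map from $\ker\lambda$ onto $V$.

A pair of pants has three boundary curves, so every column of $\lambda$ has $\ell^1$-norm at most $3$. As $\lambda$ has $N$ rows, all its minors have absolute value at most $3^N$. By Cramer's rule, $\ker\lambda$ is spanned by integer vectors with entries of absolute value at most $3^N$. Their images have norm at most $2N\cdot3^N\le6^N$.
\end{proof}

\subsection{Counting fibred classes}

\begin{thmB}
Let $M$ be a closed oriented hyperbolic 3-manifold with first Betti number $b$ and non-zero triple cup product on $H^1(M;\Q)$. Let $\mathcal C$ be the open cone on a fibred face. Among the primitive integral classes $\xi\in\mathcal C$ with $x(\xi)\le R$, the proportion satisfying $\|\varphi_\xi\|\ge(\log g_\xi)/(4b^2)$ tends to $1$ as $R\to\infty$.
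\end{thmB}
\begin{proof}
Implied constants depend only on $M$ and $\mathcal C$. Suppose $x(\xi)\le R$ and $\xi$ fails the inequality. Since $g_\xi\le2g_\xi-2=x(\xi)$, there is a path from some $P$ to $\varphi_\xi P$ of length $N<(\log R)/(4b^2)$. Its subspace $V$ contains $\xi$, and is proper by Lemma \ref{cup}. By Lemma \ref{height}, it is spanned by at most $b-1$ integral classes of norm at most
\[
6^N\le R^{1/(2b^2)}.
\]
There are $O(R^{1/(2b)})$ integral classes this small, and hence $O(R^{1/2})$ possible subspaces $V$.

Each proper subspace projects injectively to some coordinate hyperplane, so it contains $O(R^{b-1})$ integral classes of norm at most $R$, uniformly in the subspace. Thus $O(R^{b-1/2})$ classes fail the inequality. The number of primitive integral classes of norm at most $R$ in the open cone $\mathcal C$ grows like a positive multiple of $R^b$, and the result follows.
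\end{proof}

\begin{eg}
Let $\psi$ be a pseudo-Anosov map acting trivially on $H_1(S;\Z)$; such maps exist by \cite{ThSurf}. Every class in $H^1(S;\Q)$ extends over $M_\psi$. Extend two classes with non-zero cup product on $S$. Their product with the class of the fibration is non-zero, so Theorem \ref{fixed} applies to $M_\psi$. This gives pseudo-Anosov maps with isometric mapping tori and unbounded translation distance in the pants graph.
\end{eg}

\begin{remark}
The proof of Theorem \ref{fixed} uses a path that closes up after one application of the monodromy, and it gives no lower bound on $\tau(\varphi_\xi)$. We do not know whether the stable translation length is bounded by some function of the volume alone. By Theorem \ref{main}, such a function would have to grow at least as fast as a multiple of $v\log v$ in the volume $v$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{Small 3-manifolds of large genus}, Geom. Dedicata 102 (2003).

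\bibitem{ATW} T. Aougab, S. Taylor and R. Webb, \emph{Effective Masur--Minsky distance formulas and applications to hyperbolic 3-manifolds}, preprint.

\bibitem{Be} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem{Br1} J. Brock, \emph{The Weil--Petersson metric and volumes of 3-dimensional hyperbolic convex cores}, J. Amer. Math. Soc. 16 (2003).

\bibitem{Br2} J. Brock, \emph{Weil--Petersson translation distance and volumes of mapping tori}, Comm. Anal. Geom. 11 (2003).

\bibitem{BB} J. Brock and K. Bromberg, \emph{Inflexibility, Weil--Petersson distance, and volumes of fibered 3-manifolds}, Math. Res. Lett. 23 (2016).

\bibitem{FKLL} E. Field, A. Kent, C. Leininger and M. Loving, \emph{A lower bound on volumes of end-periodic mapping tori}, arXiv preprint (2023).

\bibitem{GPY} L. Guth, H. Parlier and R. Young, \emph{Pants decompositions of random surfaces}, Geom. Funct. Anal. 21 (2011).

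\bibitem{HT} A. Hatcher and W. Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology 19 (1980).

\bibitem{KM} S. Kojima and G. McShane, \emph{Normalized entropy versus volume for pseudo-Anosovs}, Geom. Topol. 22 (2018).

\bibitem{Ma} J. Mangahas, \emph{Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. 19 (2010).

\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000).

\bibitem{Otal} J.-P. Otal, \emph{Le th\'eor\`eme d'hyperbolisation pour les vari\'et\'es fibr\'ees de dimension 3}, Ast\'erisque 235 (1996).

\bibitem{RT} K. Rafi and J. Tao, \emph{The diameter of the thick part of moduli space and simultaneous Whitehead moves}, Duke Math. J. 162 (2013).

\bibitem{STT} D. Sleator, R. Tarjan and W. Thurston, \emph{Short encodings of evolving structures}, SIAM J. Discrete Math. 5 (1992).

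\bibitem{ThNotes} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem{ThNorm} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no.~339.

\bibitem{ThSurf} W. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988).

\end{thebibliography}
\end{document}
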